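\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{condition}[proposition]{Condition}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\bJ}{\mathbf{J}}
\DeclareMathOperator{\Tr}{Tr}
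\DeclareMathOperator{\sgn}{sgn}

\title{Sharp Diffusion Approximations for Controlled Weakly Interacting Finite State Systems without Non-Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the control of jump rates in a system of $N$ weakly interacting finite state particles, several of which may move at once. Budhiraja and Friedlander proved, under a non-degeneracy condition and without a rate, that the value function converges to that of a diffusion control problem. We remove the non-degeneracy condition and find the optimal rates. For locally Lipschitz costs and smooth jump rates the error is $O(N^{-1/4})$. It is $O(N^{-1/2})$ when the perturbations of the rates are dominated by the noise. This holds for all non-degenerate systems, and for mass action systems started anywhere in the simplex, provided that states of zero limiting mass initially hold a bounded number of particles. If in addition the control is multiplicative and its cost is strongly convex, a feedback computed from a diffusion control problem is within $O(N^{-1})$ of optimal. Examples show that all three exponents are sharp.

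\medskip
\noindent{\bf AMS subject classifications:} Primary 60K35, 93E20; secondary 60F17, 60J28, 49L20.

\noindent{\bf Keywords:} Diffusion approximations, rate control, rates of convergence, degenerate diffusions, asymptotic optimality, mass action kinetics, stochastic networks.
\end{abstract}

\section{Introduction}

We study the optimal control of $N$ particles that move on a finite set. There are finitely many kinds of transitions, each of which may move several particles, and their rates depend on the empirical measure of the particle states. Loss networks with mobile customers \cite{AFRT} and closed chemical reaction networks have this form. For large $N$ the empirical measure $\mu_N$ follows the solution $\mu$ of an ordinary differential equation \cite{Kurtz}. A controller may change the transition rates, which are of order $N$, by amounts of order $\sqrt N$. Over a finite horizon the controller pays for these changes and for the fluctuation $V_N=\sqrt N(\mu_N-\mu)$.

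This problem was formulated by Budhiraja and Friedlander \cite{BF}. Their main theorem (Theorem 2.8; we use the numbering of the 2016 preprint) says that the value $R_N$ converges to the value $R$ of a diffusion control problem, and that near optimal continuous feedback controls for the diffusion exist and are asymptotically near optimal for the particles. The proof is by weak convergence and gives no rate. It assumes that the limiting noise is non-degenerate, at all times, in every direction tangent to the simplex. This excludes, for example, a network that starts empty, and any system that conserves a linear quantity other than the number of particles.

Rates are known for related models. Abeille, Bouchard and Croissant \cite{ABC} treat one dimensional, uniformly elliptic jump control problems with bounded coefficients. For jump intensity $N$ they obtain an error $N^{-\alpha/2}$, both for the value and for a policy, where $\alpha\in(0,1]$ is a H\"older exponent of the second derivative of the limit value function. They allow a controlled volatility and note that $\alpha=1$ when it is uncontrolled. See \cite{ABC2} for ergodic costs and \cite{BGH} for a related Taylor expansion method. For degenerate problems the usual tool is Krylov's shaking and mollification argument \cite{Krylov,JPR,JM}. Its best rates rely on third moments that match, or nearly match, the Gaussian ones. Poisson noise is skewed, and mollifying a Lipschitz value function at scale $\theta$ leaves an error $\theta+N^{-1/2}\theta^{-2}$, which is at best of order $N^{-1/6}$. For restless bandits with a fixed number of stages, Yan, Wang and Ying \cite{YWY} obtain from a Gaussian approximation a policy whose gap, in the normalization used here, is $N^{-1/2}$ up to logarithms.

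The goal of this work is to remove the non-degeneracy assumption and to find the exact orders of the errors. Our main result is Theorem \ref{thm:main}. It shows first that the conclusions of \cite{BF} hold with no assumption on the noise, with Lipschitz feedback controls in place of continuous ones. Next, for locally Lipschitz costs and smooth rates, $|R_N-R|=O(N^{-1/4})$. One might expect the central limit rate $N^{-1/2}$ in general, but this is false, even for smooth costs. The obstruction is a transition that fires only about $\sqrt N$ times: the limit treats it as deterministic, while it contributes a fluctuation of order $N^{-1/4}$. We prove the rate $N^{-1/2}$, in every dimension and with no logarithmic loss, under a domination condition that is much weaker than non-degeneracy. Finally, for strongly convex control costs and multiplicative controls, the policy is better than the value approximation suggests: its optimality gap is $O(N^{-1})$.

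The main ingredients are Theorems \ref{thm:quarter}, \ref{thm:lip}, \ref{thm:half} and \ref{thm:gap}. Theorem \ref{thm:quarter} uses the extremal shift rule of Krasovskii and Subbotin \cite{KS}, in the inf-convolution form of \cite{CLSS}. Averboukh \cite{Av1,Av2} used this rule to compare particle systems with their deterministic limits, and stochastic games with one another. We combine it with a Wasserstein comparison of the two noises over blocks of length $N^{-1/2}$, which rests on an estimate of Rio \cite{Rio}; a Wasserstein comparison of centered noises also appears in \cite{JM}. Theorem \ref{thm:lip} is proved by smoothing marginal laws, as is done for continuity equations in \cite[Section 8.1]{AGS}, and applying the mimicking theorem \cite{BS}. Theorem \ref{thm:half} is a perturbed test function argument in the sense of \cite{Kushner}. The test function comes from replacing the Gaussian kernel by a Poisson kernel in Duhamel's formula for the value function, so that third derivatives are never needed. Degeneracy is handled by measuring distances in the time dependent norm defined by the noise. Theorem \ref{thm:gap} follows from an energy estimate for the remaining error.

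The paper is organized as follows. Section \ref{sec:main} gives the model and the main result. Section \ref{sec:prelim} collects basic estimates. Section \ref{sec:general} proves convergence and the bound $N^{-1/4}$, and Section \ref{sec:feedback} treats Lipschitz feedback controls. Section \ref{sec:dom} proves the bounds $N^{-1/2}$ and $N^{-1}$. Section \ref{sec:ex} applies them to mass action systems, including the network example of \cite{BF}, and shows that the exponents are sharp. The results that we quote are stated in the Appendix.

\subsection{Notation}
We write $h\doteq N^{-1/2}$. The Euclidean norm is $|\cdot|$, the transpose of $M$ is $M'$, and inequalities between symmetric matrices are in the sense of quadratic forms. The derivative in direction $z$ is $\partial_z$. The quadratic Wasserstein distance between the laws of $X$ and $Y$ is $\clw(X,Y)$. The letters $\kappa$ and $m$ denote constants that do not depend on $N$, the time, the state or the control, and $w(x)$ denotes a function of the form $\kappa(1+|x|)^m$. All three may change from line to line.

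\section{Problem Formulation and Main Results}\label{sec:main}

We describe the particle system in Section \ref{sec:sys} and the limit problem in Section \ref{sec:diff}. The model is that of \cite{BF}, except that we normalize the controls, write a single index for the transitions, and do not assume convexity or nonnegativity of the costs.

\subsection{Controlled System}\label{sec:sys}
Fix $T\in(0,\infty)$. Let $\cls$ be the probability simplex in $\RR^d$ and $\cls_N\doteq\cls\cap N^{-1}\mathbb Z^d$. Let $\bJ$ be a finite set of transitions. Transition $j$ changes the empirical measure by $e_j/N$, where $e_j\in\mathbb Z^d$ has coordinates summing to zero. Let $\VV$ be the span of $\{e_j\}$. Controls take values in a compact set $\Lambda\subset\RR^\ell$. In state $r\in\cls_N$ and under control $u\in\Lambda$, transition $j$ occurs at rate $\Gamma^j_N(r,u)\ge0$. This rate is Borel in $u$ and vanishes if $r+e_j/N\notin\cls_N$. (Our $u$ is the control $u/\sqrt N$ of \cite{BF}.)

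We are given Lipschitz nominal rates $\Gamma^j:\cls\to\RR_+$ and a solution $\mu:[0,T]\to\cls$ of
\[
\dot\mu(t)=\sum_j\gamma_j(t)e_j,\qquad \gamma_j(t)\doteq\Gamma^j(\mu(t)).
\]
At time $t$ the fluctuation lies in the finite set $\LL_N(t)\doteq\sqrt N(\cls_N-\mu(t))$. For $x\in\LL_N(t)$ define $\lambda_j^N$ and $q_j^N$ by
\[
\lambda^N_j(t,x,u)\doteq\Gamma_N^j(\mu(t)+hx,u)=N\gamma_j(t)+\sqrt N\,q^N_j(t,x,u).
\]
The following condition is assumed throughout. It is the restriction of Conditions 2.4 and 2.5 of \cite{BF} to the path $\mu$.

\begin{condition}\label{con:rates}
We have $|q_j^N(t,x,u)|\le\kappa(1+|x|)$. There are bounded Borel maps $b_j:[0,T]\to\RR^\ell$ and $c_j:[0,T]\to\RR^d$ such that, with
\[
H_j(t,x,u)\doteq b_j(t)\cdot u+c_j(t)\cdot x,
\]
$q_j^N-H_j\to0$ as $N\to\infty$, uniformly in $t$, $u$ and bounded $x\in\LL_N(t)$.
\end{condition}

Define the linearization error
\[
\rho_N\doteq\max_j\ \sup_{t,\,u,\,x\in\LL_N(t)}\frac{|q^N_j(t,x,u)-H_j(t,x,u)|}{1+|x|^2}.
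\]
The ratio is at most $\kappa/(1+|x|)$, so Condition \ref{con:rates} implies $\rho_N\to0$. For smooth rates, such as those of Section \ref{sec:ex}, $\rho_N=O(N^{-1/2})$.

An admissible control started from $(t,x)$, $x\in\LL_N(t)$, consists of a filtered probability space, a progressively measurable $\Lambda$-valued process $U$, and adapted counting processes $A_j$ on $[t,T]$ that start at zero and have no common jumps. We require that, with $\mu_N\doteq\mu(t)+hx+N^{-1}\sum_je_jA_j$ and $V_N\doteq\sqrt N(\mu_N-\mu)$, the processes
\[
M_j(s)\doteq A_j(s)-\int_t^s\lambda_j^N(\tau,V_N(\tau),U(\tau))\,d\tau
\]
are martingales. The running cost is $k(x,u)\doteq k_1(x)+k_2(u)$, where $k_1$ and $k_2$ are continuous and, for some $p_0\ge1$,
\[
-\kappa(1+|x|)\le k_1(x)\le\kappa(1+|x|)^{p_0}.
\]
Let $R_N(t,x)$ be the infimum of $\E\int_t^Tk(V_N,U)\,ds$ over admissible controls. For $t=0$ we write $J_N(U,x)$ for the cost and $R_N(x)$ for the value. A Borel map $g$ into $\Lambda$ defines the feedback control $U(s)=g(s,V_N(s))$, whose cost is written $J_N(g,x)$. The controls of \cite{BF} are admissible in the present sense, and the policies we construct are admissible in theirs. Thus our results hold for either class.

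\subsection{Diffusion Control Problem}\label{sec:diff}
Let
\[
B(t)\doteq\sum_je_jb_j(t)',\quad \beta(t)\doteq\sum_je_jc_j(t)',\quad a(t)\doteq\sum_j\gamma_j(t)e_je_j',\quad a_*\doteq\sum_je_je_j',
\]
and $\sigma\doteq a^{1/2}$. An admissible control started from $(t,x)$, $x\in\RR^d$, is a progressively measurable $\Lambda$-valued process $U$ on a filtered space with a $d$-dimensional Brownian motion $W$. The state solves
\begin{equation}\label{eq:sde}
dV(s)=\big(B(s)U(s)+\beta(s)V(s)\big)ds+\sigma(s)\,dW(s),\qquad V(t)=x.
\end{equation}
We define $R(t,x)$, $R(x)$, $J(U,x)$ and $J(g,x)$ as before. Let $\Phi(s,t)$ be the fundamental matrix of $\dot x=\beta x$. Let
\[
\clh(t,p)\doteq\min_{u\in\Lambda}\{p\cdot B(t)u+k_2(u)\},
\]
and fix a Borel choice $\hat u(t,p)$ of a minimizer.

The next condition is needed for all the rates.

\begin{condition}\label{con:lip}
For all $x,y\in\RR^d$, $|k_1(x)-k_1(y)|\le\kappa(1+|x|+|y|)^{p_0}|x-y|$.
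\end{condition}

Fix a bounded sequence of initial states $v_N\in\LL_N(0)$. The following domination condition asks, roughly, that noise be present in the direction $e_j$ in proportion to the mean square of the perturbation $H_j$.

\begin{condition}\label{con:dom}
For all $N$, $j$ and $0\le t\le s\le T$, we have $a(t)\le\kappa\,a(s)$ and
\[
\Big(|b_j(t)|^2+(c_j(t)\cdot v_N)^2+t\,c_j(t)'a(t)c_j(t)\Big)e_je_j'\le\kappa\big(a(t)+N^{-1}a_*\big).
\]
\end{condition}

Call the system \emph{non-degenerate} if $a(t)$ is positive definite on $\VV$ for every $t\in[0,T]$. Since $a$ is continuous, Condition \ref{con:dom} then holds. Condition 2.6 of \cite{BF} implies non-degeneracy, by Lemma 2.7 there. Degenerate systems that satisfy Condition \ref{con:dom} are given in Corollary \ref{cor:mass}.

The last condition is used only for the bound $N^{-1}$.

\begin{condition}\label{con:conv}
$\Lambda$ is convex, $k_2(u)-\theta_0|u|^2$ is convex for some $\theta_0>0$, and $\rho_N\le\kappa h$. For all $N$, $j$, $t$, $x\in\LL_N(t)$ and $u,\tilde u\in\Lambda$,
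\begin{align}
|(q_j^N-H_j)(t,x,u)-(q_j^N-H_j)(t,x,\tilde u)|&\le\kappa h(1+|x|^2)|u-\tilde u|,\label{eq:ulip}\\
|\lambda_j^N(t,x,u)-\lambda_j^N(t,x,\tilde u)|^2&\le\kappa\,\lambda_j^N(t,x,u)\,|u-\tilde u|^2.\label{eq:mult}
\end{align}
\end{condition}

\subsection{Main Result}
Two policies appear in the theorem. The first, $\pi_N$, observes the state at about $\sqrt N$ times and is defined from $R$ in \eqref{eq:pi}. For the second, let $\eta\doteq(h+\rho_N)^2$; for a non-degenerate system one may take $\eta=0$ instead. Let $\bar R$ be the value function of the diffusion problem with $a$ replaced by $\bar a\doteq a+\eta a_*$, and set
\[
g_N(t,x)\doteq\hat u(t,\nabla\bar R(t,x)),\qquad x\in v_N+\VV,
\]
where $\nabla$ is the gradient along $\VV$. Proposition \ref{prop:reg} shows that this gradient exists and that $g_N$ is an optimal feedback for that problem.

\begin{theorem}\label{thm:main}
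Suppose Condition \ref{con:rates} holds and $v_N\in\LL_N(0)$ is bounded.
\begin{enumerate}
\item[(i)] If $v_N\to v_0$, then $R_N(v_N)\to R(v_0)$.
\item[(ii)] If $v_N\to v_0$, then $J_N(g,v_N)\to J(g,v_0)$ for every Lipschitz $g:[0,T]\times\RR^d\to\Lambda$. If $\Lambda$ and $k_2$ are convex, then for every $\varepsilon>0$ some such $g$ satisfies $J(g,v_0)\le R(v_0)+\varepsilon$.
\item[(iii)] Under Condition \ref{con:lip},
\[
|R_N(v_N)-R(v_N)|+\big(J_N(\pi_N,v_N)-R_N(v_N)\big)\le\kappa\,(N^{-1/4}+\rho_N).
\]
\item[(iv)] Under Conditions \ref{con:lip} and \ref{con:dom},
\[
|R_N(v_N)-R(v_N)|+\big(J_N(g_N,v_N)-R_N(v_N)\big)\le\kappa\,(N^{-1/2}+\rho_N).
\]
\item[(v)] Under Conditions \ref{con:lip}, \ref{con:dom} and \ref{con:conv},
\[
J_N(g_N,v_N)-R_N(v_N)\le\kappa N^{-1}.
\]
\end{enumerate}
The orders $N^{-1/4}$ and $N^{-1/2}$ for the value in (iii) and (iv), and the order $N^{-1}$ in (v), are attained by systems with $\rho_N=O(N^{-1/2})$.
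\end{theorem}

\begin{proof}
Parts (iii) and (i) follow from Theorem \ref{thm:quarter} and Corollary \ref{cor:conv}. Part (ii) is Theorem \ref{thm:lip}. Parts (iv) and (v) follow from Theorems \ref{thm:half} and \ref{thm:gap}. The last statement is proved in Examples \ref{ex:A}--\ref{ex:C}.
\end{proof}

\begin{remark}
In \cite{BF} the first statement of (ii) is proved for all continuous $g$. Without non-degeneracy, the closed loop equation for a continuous $g$ can have several solutions, so some restriction on $g$ is needed. The theorem gives the best exponent for each class of systems. We do not determine the rate for each individual system that violates Condition \ref{con:dom}.
\end{remark}

\section{Preliminary Estimates}\label{sec:prelim}
In this section we record three estimates that hold for all admissible controls. For a control started from $(t,x)$,
\begin{equation}\label{eq:state}
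V_N(s)=x+\int_t^s\sum_je_jq_j^N(\tau,V_N(\tau),U(\tau))\,d\tau+M^N(s),\qquad M^N\doteq h\sum_je_jM_j .
\end{equation}
The integrand equals $BU+\beta V_N+\vartheta^N$, where $|\vartheta^N|\le\kappa\rho_N(1+|V_N|^2)$. The predictable quadratic variation of $M^N$ is
\begin{equation}\label{eq:qv}
\langle M^N\rangle(s)=\int_t^s\sum_j(\gamma_j+hq_j^N)\,e_je_j'\,d\tau .
\end{equation}

\begin{lemma}\label{lem:mom}
For every $m\ge2$ there is a $\kappa$ such that, for all controls started from $(t,x)$,
\[
\E\sup_{t\le s\le T}|V_N(s)|^m\le\kappa(1+|x|)^m,\qquad \E|V_N(s)-x|^2\le\kappa(s-t)(1+|x|)^2 .
\]
The same holds for $V$. Consequently $R_N(t,x)$ and $R(t,x)$ lie between $-\kappa(1+|x|)$ and $w(x)$.
\end{lemma}
\begin{proof}
On $\LL_N(t)$ we have $|x|\le2\sqrt N$, so $h|q_j^N|\le\kappa$. Thus $M^N$ has bounded jumps and the integrand in \eqref{eq:qv} is bounded. The drift in \eqref{eq:state} is at most $\kappa(1+|V_N|)$. Now apply \eqref{eq:burk} and Gronwall's inequality. The proof for $V$ is the same.
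\end{proof}

We need only the easy half of the dynamic programming principle.

\begin{lemma}\label{lem:dpp}
Suppose Condition \ref{con:lip} holds. Then $R(t,\cdot)$ is continuous, and for all controls started from $(t,x)$ and $s\in[t,T]$,
\[
\E\int_s^Tk(V_N,U)\,d\tau\ge\E R_N(s,V_N(s)),\qquad \E\int_s^Tk(V,U)\,d\tau\ge\E R(s,V(s)).
\]
\end{lemma}
\begin{proof}
Conditioning on an event $\{V_N(s)=y\}$ of positive probability gives an admissible control started from $(s,y)$. Summing over $y$ proves the first inequality.

In \eqref{eq:sde}, moving the initial point by $z$ while keeping $U$ and $W$ moves the path by $\Phi(\cdot,t)z$. Hence $|R(t,x)-R(t,y)|\le w(|x|+|y|)|x-y|$. Partition $\RR^d$ into cubes $Q$ of diameter $\theta\le1$ and pick $y_Q\in Q$. Conditionally on $\{V(s)\in Q\}$, the pair $(U,W-W(s))$ is admissible from $(s,y_Q)$, and its state stays within $\kappa\theta$ of $V$. Summing over $Q$ gives the second inequality up to an error $\theta w(x)$. Let $\theta\to0$.
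\end{proof}

\begin{lemma}\label{lem:noise}
For all controls started from $(t,x)$, and $G$ a centered Gaussian vector with covariance $\int_t^sa(\tau)d\tau$,
\[
\clw(M^N(s),G)^2\le\kappa\big(h^2+h(s-t)(1+|x|)\big).
\]
\end{lemma}
\begin{proof}
Represent the $A_j$ through independent Poisson random measures as in Theorem \ref{thm:embed}. Let $\Pi_j$ count the points of the $j$-th measure in $\{(\tau,z):t\le\tau\le s,\ z\le N\gamma_j(\tau)\}$. The $\Pi_j$ are independent Poisson variables with means $\theta_j=N\int_t^s\gamma_j$. By the isometry for compensated Poisson integrals,
\[
\E|M_j(s)-(\Pi_j-\theta_j)|^2=\E\int_t^s|\lambda_j^N-N\gamma_j|\,d\tau\le\kappa\sqrt N(s-t)(1+|x|).
\]
Applying Lemma \ref{lem:rio} to each $j$ separately gives $\clw(h\sum_je_j(\Pi_j-\theta_j),G)\le\kappa h$. The triangle inequality completes the proof.
\end{proof}

\section{General Bound}\label{sec:general}
In this section we prove parts (iii) and (i) of Theorem \ref{thm:main}. Condition \ref{con:lip} is assumed until Corollary \ref{cor:conv}. Set
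\[
\epsilon\doteq N^{-1/4}+\rho_N,\qquad n\doteq\lceil\sqrt N\rceil,\qquad \delta\doteq T/n,\qquad t_i\doteq i\delta .
\]
Then $h\le\kappa\delta$ and $\delta\le T\epsilon^2$. Let $K\doteq2\|\beta\|_\infty+2$, where $\|\beta\|_\infty$ is the supremum of the operator norms, and let $\alpha_i\doteq\epsilon^{-1}(1+K\delta)^{n-i}$. Thus $\epsilon^{-1}\le\alpha_i\le e^{KT}\epsilon^{-1}$.

For $x\in\LL_N(t_i)$ let $y_i(x)$ attain the minimum in
\[
\Psi_i(x)\doteq\min_{y\in\RR^d}\{R(t_i,y)+\alpha_i|x-y|^2\}.
\]
The minimum exists by Lemmas \ref{lem:mom} and \ref{lem:dpp}, and comparison with $y=0$ gives $|y_i(x)|\le\kappa(1+|x|)$. The policy $\pi_N$ is
\begin{equation}\label{eq:pi}
U(s)=\hat u\big(s,\,2\alpha_{i+1}(x-y_i(x))\big),\qquad s\in[t_i,t_{i+1}),\quad x=V_N(t_i).
\end{equation}

The following lemma compares the two systems over one block.

\begin{lemma}\label{lem:block}
Let $(V_N,U)$ be admissible for the $N$-th system from $(t_i,x)$, and let $(V,\tilde U)$ be admissible for the diffusion from $(t_i,y)$. Put $I\doteq\int_{t_i}^{t_{i+1}}B(s)(\E U(s)-\E\tilde U(s))\,ds$. Then
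\begin{multline*}
\alpha_{i+1}\clw\big(V_N(t_{i+1}),V(t_{i+1})\big)^2+\int_{t_i}^{t_{i+1}}\big|\E k_1(V_N(s))-\E k_1(V(s))\big|\,ds\\
\le\alpha_i|x-y|^2+2\alpha_{i+1}(x-y)\cdot I+\delta\epsilon\,w(|x|+|y|).
\end{multline*}
\end{lemma}
\begin{proof}
Write $w$ for $w(|x|+|y|)$, $D\doteq x-y$ and $D(s)\doteq\E V_N(s)-\E V(s)$. By \eqref{eq:sde} and \eqref{eq:state},
\[
D(s)=D+\int_{t_i}^s\big[B(\E U-\E\tilde U)+\beta D(\tau)+\E\vartheta^N\big]d\tau .
\]
Lemma \ref{lem:mom} gives $|D(s)-D|\le\delta w$ on the block and $|\E\vartheta^N|\le\rho_Nw$. Therefore
\begin{align*}
|D(t_{i+1})|^2&\le|D|^2+2D\cdot I+2\|\beta\|_\infty\delta|D|^2+2\delta(\delta+\rho_N)w|D|+\delta^2w^2\\
&\le(1+(K-1)\delta)|D|^2+2D\cdot I+\delta\epsilon^2w .
\end{align*}
After centering, $V_N(t_{i+1})$ is within $\delta w$ in $L^2$ of $M^N(t_{i+1})$, and $V(t_{i+1})$ is within $\delta w$ of $\int_{t_i}^{t_{i+1}}\sigma\,dW$. By Lemma \ref{lem:noise}, the distance $\clw$ between the centered vectors is at most $\delta w$. The square of $\clw$ is the squared distance between the means plus the square of $\clw$ for the centered vectors. Hence
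\begin{equation}\label{eq:w2}
\clw\big(V_N(t_{i+1}),V(t_{i+1})\big)^2\le(1+(K-1)\delta)|D|^2+2D\cdot I+\delta\epsilon^2w .
\end{equation}
By Condition \ref{con:lip} and Lemma \ref{lem:mom}, for $s$ in the block,
\[
|\E k_1(V_N(s))-\E k_1(V(s))|\le(|D|+\sqrt\delta)\,w\le\epsilon^{-1}|D|^2+\epsilon w .
\]
Integrate this over the block and add $\alpha_{i+1}$ times \eqref{eq:w2}. The result follows because $\alpha_{i+1}(1+(K-1)\delta)+\delta/\epsilon\le\alpha_i$.
\end{proof}

\begin{theorem}\label{thm:quarter}
Under Conditions \ref{con:rates} and \ref{con:lip}, for all $v\in\LL_N(0)$,
\[
R(v)-\epsilon w(v)\le R_N(v)\le J_N(\pi_N,v)\le R(v)+\epsilon w(v).
\]
\end{theorem}
\begin{proof}
We begin with the upper bound. Fix $i$ and $x\in\LL_N(t_i)$, let $y=y_i(x)$, and let $U$ be given by \eqref{eq:pi}. Let $\tilde U$ be $\delta\epsilon$-optimal for the diffusion from $(t_i,y)$. All integrals below are over $[t_i,t_{i+1}]$. By Lemma \ref{lem:dpp},
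\[
\E\Big[\int k(V,\tilde U)ds+R(t_{i+1},V(t_{i+1}))\Big]\le R(t_i,y)+\delta\epsilon .
\]
By the definition of $\hat u$,
\[
2\alpha_{i+1}(x-y)\cdot I\le\E\int k_2(\tilde U)ds-\E\int k_2(U)ds .
\]
Using an optimal coupling of the two endpoints in the definition of $\Psi_{i+1}$,
\[
\E\Psi_{i+1}(V_N(t_{i+1}))\le\E R(t_{i+1},V(t_{i+1}))+\alpha_{i+1}\clw\big(V_N(t_{i+1}),V(t_{i+1})\big)^2 .
\]
These three inequalities and Lemma \ref{lem:block} give
\begin{equation}\label{eq:step}
\E\Big[\int k(V_N,U)ds+\Psi_{i+1}(V_N(t_{i+1}))\Big]\le R(t_i,y)+\alpha_i|x-y|^2+\delta\epsilon w(x)=\Psi_i(x)+\delta\epsilon w(x).
\end{equation}
Now run $\pi_N$ from $v$, apply \eqref{eq:step} conditionally at each $t_i$, and sum. Since $\Psi_n=0$ and $\Psi_0(v)\le R(v)$, Lemma \ref{lem:mom} yields the upper bound.

For the lower bound we exchange the two systems. For $y\in\RR^d$ let $x_i(y)$ be a Borel choice of a minimizer in
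\[
\tilde\Psi_i(y)\doteq\min_{x\in\LL_N(t_i)}\{R_N(t_i,x)+\alpha_i|x-y|^2\}.
\]
The set $\LL_N(t_i)$ contains a point of norm at most $\kappa$, and comparison with that point gives $|x_i(y)|\le\kappa(1+|y|)$. Start the diffusion from $(t_i,y)$ with the control $\tilde U(s)=\hat u(s,2\alpha_{i+1}(y-x))$, where $x=x_i(y)$. Let $U$ be $\delta\epsilon$-optimal for the $N$-th system from $(t_i,x)$. This time
\[
2\alpha_{i+1}(x-y)\cdot I\le\E\int k_2(U)ds-\E\int k_2(\tilde U)ds,
\]
and the argument for \eqref{eq:step} gives
\[
\E\Big[\int k(V,\tilde U)ds+\tilde\Psi_{i+1}(V(t_{i+1}))\Big]\le\tilde\Psi_i(y)+\delta\epsilon w(y).
\]
Concatenating these controls produces an admissible control for the diffusion. Since $\tilde\Psi_n\ge0$ and $\tilde\Psi_0(v)\le R_N(v)$, its cost is at most $R_N(v)+\epsilon w(v)$.
\end{proof}

\begin{corollary}\label{cor:conv}
Under Condition \ref{con:rates} alone, $v_N\to v_0$ implies $R_N(v_N)\to R(v_0)$.
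\end{corollary}
\begin{proof}
Given $\theta>0$, choose a bounded Lipschitz $\tilde k_1$ with $|k_1-\tilde k_1|\le\theta(1+|x|)^{p_0+1}$. By Lemma \ref{lem:mom}, replacing $k_1$ by $\tilde k_1$ changes the cost of every control, in either problem, by at most $\kappa\theta$. For $\tilde k_1$ the convergence follows from Theorem \ref{thm:quarter} and the continuity of $R$. Let $\theta\to0$.
\end{proof}

\section{Feedback Controls}\label{sec:feedback}
In this section we prove part (ii) of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:lip}
Suppose Condition \ref{con:rates} holds and $v_N\to v_0$. Then $J_N(g,v_N)\to J(g,v_0)$ for every Lipschitz $g:[0,T]\times\RR^d\to\Lambda$. If $\Lambda$ and $k_2$ are convex, the infimum of $J(g,v_0)$ over such $g$ equals $R(v_0)$.
\end{theorem}
\begin{proof}
Let $g$ be Lipschitz. The jumps of $M^N$ are $O(h)$, and $\langle M^N\rangle(s)\to\int_0^sa$ in $L^1$ by \eqref{eq:qv} and Lemma \ref{lem:mom}. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, $M^N$ converges in distribution to $\int_0^\cdot\sigma\,dW$. Also $\E\int_0^T|\vartheta^N|ds\to0$. The solution of $x(t)=\int_0^t(Bg(s,x(s))+\beta x(s))ds+z(t)$ is a Lipschitz function of $z$ in the uniform norm. Hence $V_N$ converges in distribution to the diffusion under $g$, and the costs converge by Lemma \ref{lem:mom}.

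For the second statement we may assume, as in Corollary \ref{cor:conv}, that $k_1$ is bounded and Lipschitz. Let $(V,U)$ be admissible from $(0,v_0)$, and let $\theta>0$. Let $\zeta$ be an independent random vector with density $\psi(z)$ proportional to $e^{-|z|/\theta}$. Then $X(t)\doteq V(t)+\Phi(t,0)\zeta$ solves \eqref{eq:sde} from $v_0+\zeta$, and $\E[U(t)\,|\,X(t)=x]$ is given by
\[
g(t,x)\doteq\frac{\E\big[U(t)\,\psi\big(\Phi(0,t)(x-V(t))\big)\big]}{\E\,\psi\big(\Phi(0,t)(x-V(t))\big)}\in\Lambda .
\]
Since $\log\psi$ is Lipschitz and $\Lambda$ is bounded, $g$ is Lipschitz in $x$, uniformly in $t$. Let $\hat X$ solve \eqref{eq:sde} under the feedback $g$ from $v_0+\zeta$. This equation has a unique solution in law, so by Theorem \ref{thm:mimic} $\hat X(t)$ and $X(t)$ have the same law for each $t$. By Jensen's inequality, $\E k_2(g(t,\hat X(t)))\le\E k_2(U(t))$.

Put $g^z(t,x)\doteq g(t,x+\Phi(t,0)z)$. Given $\zeta=z$, the process $\hat X-\Phi(\cdot,0)z$ is the state under $g^z$ from $v_0$. Thus
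\[
\int J(g^z,v_0)\psi(z)dz=\E\int_0^T\big[k_1(\hat X(t)-\Phi(t,0)\zeta)+k_2(g(t,\hat X(t)))\big]dt\le J(U,v_0)+\kappa\theta .
\]
Choose $z$ with $J(g^z,v_0)\le J(U,v_0)+\kappa\theta$. Extend $g^z$ by a point of $\Lambda$ for $t\notin[0,T]$ and mollify it in $t$. This gives $\Lambda$-valued Lipschitz maps with a common Lipschitz constant in $x$, which converge to $g^z(t,\cdot)$ locally uniformly for almost every $t$. By Gronwall's inequality and dominated convergence, their costs converge to $J(g^z,v_0)$. As $U$ and $\theta$ are arbitrary, the proof is complete.
\end{proof}

\section{Bounds under Domination}\label{sec:dom}
In this section we prove parts (iv) and (v) of Theorem \ref{thm:main}. Conditions \ref{con:rates}, \ref{con:lip} and \ref{con:dom} are assumed throughout. We now write
\[
\epsilon\doteq h+\rho_N,\qquad v\doteq v_N,\qquad \Aff\doteq v+\VV,\qquad \bar\gamma_j\doteq\gamma_j+\eta,\qquad\bar\sigma\doteq\bar a^{1/2},
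\]
so that $\bar a=\sum_j\bar\gamma_je_je_j'$. Both systems remain in $\Aff$ when started there. All functions below are considered on $\Aff$, all derivatives are along $\VV$, and $\partial_j\doteq\partial_{e_j}$.

\subsection{Norms Defined by the Noise}
The matrix $\bar a(t)$ is invertible on $\VV$. For $z,p\in\VV$ and $x\in\Aff$ define
\[
\|z\|_t\doteq(z'\bar a(t)^{-1}z)^{1/2},\qquad\|p\|_t^*\doteq(p'\bar a(t)p)^{1/2},\qquad\omega(t,x)\doteq1+\|x-v\|_t .
\]
The two norms are dual to each other. For fixed $N$ they are equivalent to $|\cdot|$, uniformly in $t$.

\begin{lemma}\label{lem:norms}
For $0\le t\le s\le T$, $z\in\VV$, $x\in\Aff$ and $u\in\Lambda$ (with $t>0$ where $t^{-1/2}$ appears),
\begin{gather}
|z|\le\kappa\|z\|_t,\qquad \|z\|_s\le\kappa\|z\|_t,\qquad\big(\bar\gamma_j(t)^{1/2}+\epsilon+|b_j(t)|\big)\|e_j\|_t\le\kappa,\label{eq:n1}\\
|H_j(t,x,u)|\,\|e_j\|_t+\|\beta(t)x\|_t\le\kappa t^{-1/2}\omega(t,x),\qquad \|\Phi(s,t)z\|_s\le\kappa\|z\|_t.\label{eq:n2}
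\end{gather}
\end{lemma}
\begin{proof}
For either choice of $\eta$ we have $a+\epsilon^2a_*\le\kappa\bar a$. Also $\bar a$ is bounded and $\bar a(t)\le\kappa\bar a(s)$. Note that $\theta^2e_je_j'\le\bar a(t)$ if and only if $|\theta|\,\|e_j\|_t\le1$. With Condition \ref{con:dom}, these facts give \eqref{eq:n1} and $|c_j(t)\cdot v|\,\|e_j\|_t\le\kappa$. They also give
\[
|c_j(t)\cdot z|\,\|e_j\|_t\le\|z\|_t\big((c_j'ac_j)^{1/2}+\kappa\sqrt\eta\big)\|e_j\|_t\le\kappa t^{-1/2}\|z\|_t .
\]
Writing $x=v+(x-v)$ proves the first bound in \eqref{eq:n2}. Finally $\|\beta(t)z\|_t\le\kappa t^{-1/2}\|z\|_t$, so
\[
\|\Phi(s,t)z\|_s\le\kappa\|z\|_t+\kappa\int_t^s\tau^{-1/2}\|\Phi(\tau,t)z\|_\tau\,d\tau,
\]
and Gronwall's inequality gives the second.
\end{proof}

In particular $1+|x|\le\kappa\,\omega(t,x)$. Since $\|B(t)u\|_t\le\kappa$ on $\Lambda$, we also have
\begin{equation}\label{eq:hlip}
|\clh(t,p)-\clh(t,\tilde p)|\le\kappa\|p-\tilde p\|_t^*,\qquad p,\tilde p\in\VV.
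\end{equation}

\begin{lemma}\label{lem:wmom}
For every $m\ge2$ there is a $\kappa$ such that, for all controls started from $(t,x)$ with $x\in\LL_N(t)\cap\Aff$, and all $s\in[t,T]$,
\[
\E\,\omega(s,V_N(s))^m\le\kappa\,\omega(t,x)^{2m}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:n2} and $\rho_N\|e_j\|_\tau\le\kappa$,
\[
Z(\tau)\doteq\sum_j|q_j^N(\tau,V_N(\tau),U(\tau))|\,\|e_j\|_\tau\le\kappa\big(\tau^{-1/2}\omega(\tau,V_N(\tau))+|V_N(\tau)|^2\big).
\]
Fix $s$. By \eqref{eq:qv} and \eqref{eq:n1}, the martingale $\bar\sigma(s)^{-1}M^N(\tau)$, $\tau\le s$, has jumps bounded by $\kappa$, and the trace of its predictable quadratic variation is at most
\[
\int_t^s\sum_j(\gamma_j+h|q_j^N|)\|e_j\|_s^2\,d\tau\le\kappa\int_t^s(1+Z(\tau))\,d\tau .
\]
Let $y(s)$ be the $L^m$ norm of $\omega(s,V_N(s))$; it is a bounded function for fixed $N$. From \eqref{eq:state}, \eqref{eq:burk} and Lemma \ref{lem:mom},
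\[
y(s)\le\kappa\,\omega(t,x)+\kappa\int_t^s\|Z(\tau)\|_{L^m}d\tau\le\kappa\,\omega(t,x)^2+\kappa\int_t^s\tau^{-1/2}y(\tau)\,d\tau .
\]
Apply Gronwall's inequality.
\end{proof}

\subsection{Regularity of the Value Function}
Let $\xi_{t,s}\doteq\int_t^s\bar\sigma\,dW$ and $P_{t,s}F(x)\doteq\E F(x+\xi_{t,s})$.

\begin{proposition}\label{prop:reg}
The functions $\bar R$, $\nabla\bar R$ and $\nabla^2\bar R$ exist and are continuous on $[0,T]\times\Aff$, and
\begin{equation}\label{eq:reg}
|\bar R(t,x)|+|\nabla\bar R(t,x)|\le w(x),\qquad|\partial_z\nabla\bar R(t,x)|\le\|z\|_t\,w(x),\quad z\in\VV.
\end{equation}
The feedback $g_N$ is optimal for the diffusion problem with covariance $\bar a$. Moreover
\begin{equation}\label{eq:duhamel}
\bar R(t,\cdot)=\int_t^TP_{t,s}f(s,\cdot)\,ds,\qquad f(t,x)\doteq k_1(x)+\clh(t,\nabla\bar R(t,x))+\beta(t)x\cdot\nabla\bar R(t,x),
\end{equation}
and $f(t,\cdot)$ is locally Lipschitz, with $|\nabla f(t,x)|\le\kappa t^{-1/2}\omega(t,x)^m$.
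\end{proposition}
\begin{proof}
Let $X\doteq\Phi(s,t)x+\int_t^s\Phi(s,\tau)\bar\sigma(\tau)dW(\tau)$ and $Q_{t,s}F(x)\doteq\E F(X)$. Moving $x$ by $z\in\VV$ has the same effect on $X$ as adding the drift $(s-t)^{-1}\bar\sigma(\tau)^{-1}\Phi(\tau,t)z$ to $W$. The Cameron--Martin theorem therefore gives Bismut's formula
\[
\partial_zQ_{t,s}F(x)=\frac1{s-t}\,\E\Big[F(X)\int_t^s\bar\sigma(\tau)^{-1}\Phi(\tau,t)z\cdot dW(\tau)\Big].
\]
Apply the Cauchy--Schwarz inequality and \eqref{eq:n2}, first to $F$ and then to its first derivatives. For locally Lipschitz $F$, with $F$ and $\nabla F$ of polynomial growth, we get
\begin{equation}\label{eq:bismut}
|\partial_zQ_{t,s}F|\le\frac{\kappa\|z\|_t}{\sqrt{s-t}}\,(Q_{t,s}F^2)^{1/2},\qquad|\partial_z\nabla Q_{t,s}F|\le\frac{\kappa\|z\|_t}{\sqrt{s-t}}\,(Q_{t,s}|\nabla F|^2)^{1/2}.
\end{equation}
Let $w_0(x)\doteq(1+|x|)^{p_0}$, so that $Q_{t,s}w_0^2\le\kappa w_0^2$. For $L\ge1$ put
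\[
\cln_1(\phi)\doteq\sup_{t,x}\frac{\|\nabla\phi(t,x)\|_t^*}{e^{L(T-t)}w_0(x)},\qquad\cln_2(\phi)\doteq\sup_{t,x}\ \sup_{\|z\|_t\le1}\frac{|\partial_z\nabla\phi(t,x)|}{e^{L(T-t)}w_0(x)} .
\]
Define $\phi_0=0$ and $\phi_{i+1}(t,\cdot)=\int_t^TQ_{t,s}F_i(s,\cdot)ds$, where $F_i(s,\cdot)=k_1+\clh(s,\nabla\phi_i(s,\cdot))$. By \eqref{eq:hlip} and the symmetry of the Hessian,
\[
|\nabla F_i(s,x)|\le\kappa\big(1+e^{L(T-s)}\cln_2(\phi_i)\big)w_0(x).
\]
Since $\int_0^\infty\tau^{-1/2}e^{-L\tau}d\tau=\sqrt{\pi/L}$, \eqref{eq:hlip} and \eqref{eq:bismut} give $\cln_1(\phi_1)\le\kappa$ and
\[
\cln_1(\phi_{i+1}-\phi_i)\le\kappa L^{-1/2}\cln_1(\phi_i-\phi_{i-1}),\qquad\cln_2(\phi_{i+1})\le\kappa+\kappa L^{-1/2}\cln_2(\phi_i).
\]
Fix $L$, independent of $N$, with $\kappa L^{-1/2}\le1/2$. Then $F_i$ converges locally uniformly to a function $F$ with $|F|+|\nabla F|\le\kappa w_0$. The function $\phi(t,\cdot)\doteq\int_t^TQ_{t,s}F(s,\cdot)ds$ satisfies $F=k_1+\clh(\cdot,\nabla\phi)$. By \eqref{eq:bismut} and the bound on $\nabla F$, it has two continuous space derivatives and obeys \eqref{eq:reg}.

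The backward equation for $Q_{t,s}$ and Fubini's theorem give
\[
\phi(t,x)=\int_t^T\Big[\tfrac12\Tr(\bar a\nabla^2\phi)+\beta x\cdot\nabla\phi+F\Big](s,x)\,ds .
\]
The integrand is locally bounded and continuous in $x$, so It\^o's formula applies to $\phi$. It shows that the cost of any control started from $(t,x)$ equals
\[
\phi(t,x)+\E\int_t^T\big[\nabla\phi\cdot BU+k_2(U)-\clh(s,\nabla\phi)\big]ds .
\]
The integrand is nonnegative, and it vanishes under the feedback $\hat u(s,\nabla\phi)$. The closed loop equation for this feedback has a weak solution by Girsanov's theorem, because $\|B(s)u\|_s$ is bounded. Hence $\phi=\bar R$ and $g_N$ is optimal.

It\^o's formula for $\bar R(s,x+\xi_{t,s})$ gives \eqref{eq:duhamel}. Finally, $f=F+\beta x\cdot\nabla\bar R$, so \eqref{eq:reg} gives $|\nabla f|\le(1+\|\beta(t)x\|_t)w(x)$. Now use \eqref{eq:n2}.
\end{proof}

\subsection{The Perturbed Test Function}
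Let $\Pi_j$ be independent Poisson variables with means $\theta_j\doteq N\int_t^s\bar\gamma_j$, and let $\upsilon_j$ be independent and uniform on $[0,1]$. Put
\begin{gather*}
\xi^N_{t,s}\doteq h\sum_je_j(\Pi_j-\theta_j),\qquad\upsilon\doteq h\sum_je_j\upsilon_j,\\
P^N_{t,s}F(x)\doteq\E F(x+\xi^N_{t,s}),\qquad SF(x)\doteq\E F(x+\upsilon).
\end{gather*}
These operators and $P_{t,s}$ are convolutions, so they commute. If $F$ is continuous, then $SF$ has continuous derivatives in the directions $e_j$, and hence along $\VV$. For fixed $m$ let $[F]_s\doteq\sup_{\Aff}|F|/\omega(s,\cdot)^m$. The next lemma is the key estimate.

\begin{lemma}\label{lem:kernel}
For $0\le t<s\le T$, $z\in\VV$ and locally Lipschitz $F$ with $[\nabla F]_s<\infty$,
\begin{align}
[(P^N_{t,s}S-P_{t,s})F]_s&\le\kappa h\,[\nabla F]_s,\label{eq:k0}\\
[\partial_z(P^N_{t,s}S-P_{t,s})F]_s&\le\kappa h\,(s-t)^{-1/2}\|z\|_t\,[\nabla F]_s.\label{eq:k1}
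\end{align}
\end{lemma}
\begin{proof}
Consider any interval $[t_1,t_2]\subset[0,s]$, with the corresponding $\theta_j$. By \eqref{eq:n1}, $h\|e_j\|_s\le\kappa$ and $h^2\theta_j\|e_j\|_s^2\le\kappa$. Since $\|\Pi_j-\theta_j\|_{L^m}\le\kappa(1+\sqrt{\theta_j})$, each moment of $\|\xi^N_{t_1,t_2}\|_s$, $\|\xi_{t_1,t_2}\|_s$ and $\|\upsilon\|_s$ is bounded by a constant. By Lemma \ref{lem:rio}, we can couple the first two vectors so that $\E|\xi^N_{t_1,t_2}-\xi_{t_1,t_2}|^2\le\kappa h^2$. Also $|\upsilon|\le\kappa h$. The mean value and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:k2}
[(P^N_{t_1,t_2}S-P_{t_1,t_2})F]_s+[(P^N_{t_1,t_2}-P_{t_1,t_2})F]_s\le\kappa h[\nabla F]_s .
\end{equation}
This contains \eqref{eq:k0}.

Let $\tau\doteq(t+s)/2$. By Condition \ref{con:dom}, the matrices $\int_t^\tau\bar a$ and $\int_\tau^s\bar a$ are both at least $\kappa^{-1}(s-t)\bar a(t)$. Gaussian integration by parts therefore gives, for measurable $G$,
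\begin{equation}\label{eq:k3}
[\partial_zP_{\tau,s}G]_s\le\kappa(s-t)^{-1/2}\|z\|_t[G]_s .
\end{equation}
We claim that for continuous $G$ the same bound holds for $P^N_{t,\tau}S$. Let $p\doteq\nabla P^N_{t,\tau}SG(x)$, and let $\Pi_j,\theta_j$ refer to $[t,\tau]$. Averaging $\partial_j$ over $\upsilon_j$ produces a difference quotient with step $he_j$. The Stein--Chen identity $\E\chi(\Pi_j+1)=\E[\Pi_j\chi(\Pi_j)]/\theta_j$ then gives
\[
e_j\cdot p=h^{-1}\,\E\Big[\Big(\frac{\Pi_j}{\theta_j}-1\Big)\,G\big(x+\xi^N_{t,\tau}+\upsilon-he_j\upsilon_j\big)\Big]\qquad\text{if }\theta_j>0 .
\]
As $\E(\Pi_j/\theta_j-1)^2=1/\theta_j$, we obtain $(e_j\cdot p)^2\int_t^\tau\bar\gamma_j\le\kappa[G]_s^2\,\omega(s,x)^{2m}$ for every $j$. Summing over $j$ bounds $p'(\int_t^\tau\bar a)p$, and hence $(s-t)(\|p\|_t^*)^2$, in the same way. This proves the claim:
\begin{equation}\label{eq:k4}
[\partial_zP^N_{t,\tau}SG]_s\le\kappa(s-t)^{-1/2}\|z\|_t[G]_s .
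\end{equation}
Now write
\[
\partial_z(P^N_{t,s}S-P_{t,s})F=\partial_zP^N_{t,\tau}S\,(P^N_{\tau,s}-P_{\tau,s})F+(P^N_{t,\tau}S-P_{t,\tau})\,\partial_zP_{\tau,s}F .
\]
For the first term use \eqref{eq:k4} and then \eqref{eq:k2}. For the second use \eqref{eq:k2} and then \eqref{eq:k3} with $G=\nabla F$. This proves \eqref{eq:k1}.
\end{proof}

Our test function is the analogue of \eqref{eq:duhamel} with the Poisson kernel:
\[
\phi_N(t,\cdot)\doteq\int_t^TP^N_{t,s}Sf(s,\cdot)\,ds .
\]
Let $D_j\phi(x)\doteq h^{-1}(\phi(x+he_j)-\phi(x))$, and let
\[
\cld(t,x,u)\doteq\nabla\bar R(t,x)\cdot B(t)u+k_2(u)-\clh(t,\nabla\bar R(t,x)).
\]
Then $\cld\ge0$, with equality for $u=g_N(t,x)$.

\begin{proposition}\label{prop:ident}
We have $|\phi_N(0,v)-\bar R(0,v)|\le\kappa h$, and for $t>0$,
\begin{equation}\label{eq:grad}
|\partial_j\phi_N-\partial_j\bar R|+|D_j\phi_N-\partial_j\bar R|\le\kappa h\,t^{-1/4}\|e_j\|_t\,\omega^m,\qquad|D_j\phi_N|\le\kappa t^{-1/4}\omega^m .
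\end{equation}
For every admissible control started from $(0,v)$,
\begin{equation}\label{eq:ident}
J_N(U,v)=\phi_N(0,v)+\E\int_0^T(\cld+E_N)(t,V_N(t),U(t))\,dt,
\end{equation}
where
\begin{equation}\label{eq:err}
E_N\doteq f-Sf+\sum_j\Big[H_j(D_j\phi_N-\partial_j\bar R)+(q_j^N-H_j)D_j\phi_N-\frac\eta h(D_j\phi_N-\partial_j\phi_N)\Big]
\end{equation}
satisfies $|E_N(t,x,u)|\le\kappa\epsilon\,t^{-3/4}\omega(t,x)^m$.
\end{proposition}
\begin{proof}
Proposition \ref{prop:reg} gives $[\nabla f(s,\cdot)]_s\le\kappa s^{-1/2}$, and $\omega(s,x)\le\kappa\omega(t,x)$ for $s\ge t$. Integrating \eqref{eq:k0} over $s$ gives the first assertion. Integrating \eqref{eq:k1}, and using $s^{-1/2}\le t^{-1/4}(s-t)^{-1/4}$, gives the bound on $\partial_j\phi_N-\partial_j\bar R$. Now $D_j\phi_N(t,x)$ is the average of $\partial_j\phi_N(t,\cdot)$ over the segment from $x$ to $x+he_j$. On this segment $\omega(t,\cdot)\le\kappa\omega(t,x)$, and by \eqref{eq:reg} $\partial_j\bar R$ varies by at most $h\|e_j\|_tw(x)$. Since $h\|e_j\|_t\le\kappa$, the rest of \eqref{eq:grad} follows.

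The generator of the process $\xi^N$ is $\clg_t\doteq h^{-1}\sum_j\bar\gamma_j(t)(D_j-\partial_j)$. Therefore
\[
\phi_N(t,x)=\int_t^T(Sf+\clg_s\phi_N)(s,x)\,ds .
\]
For fixed $N$ the integrand is locally bounded and continuous in $x$, and $\nabla\phi_N$ is jointly continuous. So Dynkin's formula applies to $\phi_N(t,V_N(t))$. The controlled generator of $V_N$ is
\[
\sum_j\big[h\lambda_j^ND_j-h^{-1}\gamma_j\partial_j\big]=\clg_t+\sum_j\Big[q_j^ND_j-\frac\eta h(D_j-\partial_j)\Big].
\]
Since $\phi_N(T,\cdot)=0$, it follows that
\[
J_N(U,v)=\phi_N(0,v)+\E\int_0^T\Big(k-Sf+\sum_j\Big[q_j^ND_j\phi_N-\frac\eta h(D_j-\partial_j)\phi_N\Big]\Big)dt .
\]
By the definition of $f$, we have $k=f+\cld-\sum_jH_j\partial_j\bar R$. This proves \eqref{eq:ident}.

It remains to bound the four terms of \eqref{eq:err}. The first is at most $\kappa ht^{-1/2}\omega^m$, by the bound on $\nabla f$. The second is at most $\kappa ht^{-3/4}\omega^m$, by \eqref{eq:n2} and \eqref{eq:grad}. The third is at most $\kappa\rho_Nt^{-1/4}\omega^m$. The fourth is at most $\kappa\eta\|e_j\|_tt^{-1/4}\omega^m$, and $\eta\|e_j\|_t\le\kappa\epsilon$ by \eqref{eq:n1}.
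\end{proof}

\begin{theorem}\label{thm:half}
Under Conditions \ref{con:rates}, \ref{con:lip} and \ref{con:dom},
\[
R(v_N)-\kappa(h+\rho_N)\le R_N(v_N)\le J_N(g_N,v_N)\le R(v_N)+\kappa(h+\rho_N).
\]
\end{theorem}
\begin{proof}
Since $\omega(0,v)=1$, Lemma \ref{lem:wmom} gives $\E\int_0^T|E_N|dt\le\kappa\epsilon$ for every control. Proposition \ref{prop:ident} then gives the stated inequalities with $\bar R(0,v)$ in place of $R(v)$. For nonnegative definite matrices, $\|\bar a^{1/2}-a^{1/2}\|\le\|\bar a-a\|^{1/2}$ in operator norm. Thus the two diffusions driven by the same $U$ and $W$ are within $\kappa\sqrt\eta$ of each other in $L^2$. By Condition \ref{con:lip}, $|\bar R(0,v)-R(v)|\le\kappa\sqrt\eta\le\kappa\epsilon$.
\end{proof}

\subsection{Optimality Gap}
The error term in \eqref{eq:ident} is of order $h$. We now show that it is nearly the same for all good controls.

\begin{theorem}\label{thm:gap}
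Under Conditions \ref{con:rates}--\ref{con:conv}, $J_N(g_N,v_N)\le R_N(v_N)+\kappa N^{-1}$.
\end{theorem}
\begin{proof}
Here $\epsilon\le\kappa h$. Let $E^*(t,x)\doteq E_N(t,x,g_N(t,x))$. For $r\in\cls_N\cap(\mu_N(0)+\VV)$, let $\chi(t,r)$ be the expectation of $\int_t^TE^*(s,V_N(s))ds$ under $g_N$, starting from $\mu_N(t)=r$. The function $\chi$ solves the backward equation of this finite state Markov chain, and \eqref{eq:ident} gives
\[
J_N(g_N,v)=\phi_N(0,v)+\chi(0,\mu_N(0)).
\]

Now take any admissible control $U$ from $(0,v)$, and evaluate all functions along its trajectory. Put
\[
Y(t)\doteq\chi(t,\mu_N(t)),\qquad \Delta_j(t)\doteq\chi(t,\mu_N(t)+e_j/N)-Y(t),
\]
with $\Delta_j=0$ if the jump would leave $\cls_N$. Let $\lambda_j$ and $\lambda_j^*$ be the rates under the actions $U(t)$ and $g_N(t,V_N(t))$, and let
\[
\Theta\doteq\sum_j(\lambda_j-\lambda_j^*)\Delta_j,\qquad\clq\doteq\sum_j\lambda_j\Delta_j^2,\qquad \varrho^2\doteq\E\int_0^T|U-g_N|^2dt .
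\]
By the backward equation, $Y(t)+\int_0^t(E^*-\Theta)ds$ is a martingale with predictable quadratic variation $\int_0^t\clq\,ds$. By \eqref{eq:mult},
\begin{equation}\label{eq:theta}
|\Theta|\le\kappa|U-g_N|\,\clq^{1/2}.
\end{equation}
Lemma \ref{lem:wmom} and the bound on $E_N$ give $|Y(t)|\le\kappa h\,\omega(t,V_N(t))^m$. Since $Y(T)=0$ and $\Lambda$ is bounded, It\^o's formula for $Y^2$ yields
\[
\E\int_0^T\clq\,dt\le2\,\E\int_0^T|Y|\,(|E^*|+|\Theta|)\,dt\le\kappa h^2+\kappa h\Big(\E\int_0^T\clq\,dt\Big)^{1/2}.
\]
The left side is finite, so it is at most $\kappa h^2$. Then \eqref{eq:theta} gives $\E\int_0^T|\Theta|dt\le\kappa h\varrho$.

Next, by \eqref{eq:err}, \eqref{eq:grad}, \eqref{eq:ulip} and the bound $|b_j|\|e_j\|_t\le\kappa$,
\[
|E_N(t,x,u)-E^*(t,x)|\le\kappa h\,t^{-1/4}\omega(t,x)^m\,|u-g_N(t,x)| .
\]
Hence $\E\int_0^T|E_N-E^*|dt\le\kappa h\varrho$. Strong convexity gives $\cld\ge\theta_0|U-g_N|^2$. Finally $Y(0)=\E\int_0^T(E^*-\Theta)dt$, so \eqref{eq:ident} gives
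\[
J_N(U,v)-J_N(g_N,v)=\E\int_0^T(\cld+E_N-E^*+\Theta)\,dt\ge\theta_0\varrho^2-\kappa h\varrho\ge-\kappa h^2 .\qedhere
\]
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Mass Action Systems}
We say that the system is of \emph{mass action type} if
\[
\Gamma_N^j(r,u)=\Gamma_N^j(r)\,(1+h\,l_j\cdot u),\qquad|\Gamma_N^j(r)-N\Gamma^j(r)|\le\kappa,
\]
where $l_j\in\RR^\ell$, and $\Gamma^j$ is a polynomial with nonnegative coefficients that is divisible by $r_i$ whenever the $i$-th coordinate of $e_j$ is negative. We take $N$ so large that $h|l_j\cdot u|\le1/2$ on $\Lambda$.

\begin{corollary}\label{cor:mass}
Consider a system of mass action type, with any $\mu(0)\in\cls$ and bounded $v_N$, and suppose Condition \ref{con:lip} holds. Then $|R_N(v_N)-R(v_N)|\le\kappa N^{-1/4}$. Suppose further that the number of particles that start in states $i$ with $\mu_i(0)=0$ is bounded in $N$. Then
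\[
|R_N(v_N)-R(v_N)|\le\kappa N^{-1/2}.
\]
If also $\Lambda$ is convex and $k_2$ is strongly convex, then $J_N(g_N,v_N)-R_N(v_N)\le\kappa N^{-1}$.
\end{corollary}
\begin{proof}
Taylor's formula gives Condition \ref{con:rates}, with $b_j=\gamma_jl_j$, $c_j=\nabla\Gamma^j(\mu)$ (the full gradient) and $\rho_N\le\kappa h$. It also gives \eqref{eq:ulip}. The bound \eqref{eq:mult} follows from $\Gamma_N^j(r)\le\kappa N$. It remains to check Condition \ref{con:dom} under the assumption on the initial state.

Write $\dot\mu_i=I_i-O_i$, where $I_i$ collects the positive terms and $O_i$ the negative ones. By divisibility, $O_i\le\kappa\mu_i$. Hence $\mu_i(t)\le\kappa\mu_i(s)$ for $t\le s$. The same inequality follows for each $\gamma_j$, and so for $a$.

The function $\mu_i$ is real analytic. If it vanishes at some $t>0$, then it vanishes on $[0,t]$, and so identically. Otherwise it is a power of $t$ times a positive analytic function on $[0,T]$. In both cases $t|\dot\mu_i|\le\kappa\mu_i$. Therefore
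\[
t\,a_{ii}(t)\le\kappa t(I_i+O_i)=\kappa t(\dot\mu_i+2O_i)\le\kappa\mu_i(t).
\]
The $i$-th coordinate of $v_N$ satisfies $v_{N,i}^2\le\kappa(\mu_i(t)+h^2)$. Indeed $\mu_i$ is bounded below if $\mu_i(0)>0$, and $|v_{N,i}|\le\kappa h$ otherwise. Since $\Gamma^j$ has nonnegative coefficients, on $\cls$ we have $r_i\,\partial\Gamma^j/\partial r_i\le\kappa\Gamma^j$ and $0\le\partial\Gamma^j/\partial r_i\le\kappa$. Thus $\mu_ic_{j,i}^2\le\kappa\gamma_j$. Combining these bounds,
\[
|b_j|^2+(c_j\cdot v_N)^2+t\,c_j'ac_j\le\kappa\gamma_j^2+d\sum_ic_{j,i}^2\,(v_{N,i}^2+t\,a_{ii})\le\kappa(\gamma_j+h^2).
\]
This implies Condition \ref{con:dom}, and Theorem \ref{thm:main} applies.
\end{proof}

Consider the loss network of \cite{AFRT} with controlled arrival rates, as in Section 7 of \cite{BF}. Arrivals and departures have nominal rates that are linear in $r$, transfers have quadratic rates, and the control multiplies each arrival rate by a factor $1+h\,l_j\cdot u$. The system is therefore of mass action type, and its cost is quadratic. In \cite{BF} every server state must have positive initial mass. In that case, and also for a network that starts empty, Corollary \ref{cor:mass} gives an error $O(N^{-1/2})$ for the value and $O(N^{-1})$ for the policy $g_N$.

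\subsection{Sharpness}
In the examples, a rate attached to an arrow is the rate per particle.

\begin{example}[The order $N^{-1/4}$]\label{ex:A}
Let $d=5$, $\Lambda=[-1,1]$ and $k_2=0$. The transitions $1\to2$ and $1\to3$ have rate $1$, $4\to5$ has rate $1+hu$, and $5\to4$ has rate $1-hu$. This system is of mass action type. Let $N=n^2$ with $n$ even, and
\[
\mu\equiv(0,\tfrac14,\tfrac14,\tfrac14,\tfrac14),\qquad v_N=(1,-\tfrac12,-\tfrac12,0,0).
\]
Thus $\sqrt N$ particles start in state $1$. For the diffusion, $V_2-V_3\equiv0$ under every control. For the particles, $X\doteq V_{N,2}-V_{N,3}$ is $n^{-1}$ times a sum of $n$ independent, identically distributed martingales with values in $\{0,\pm1\}$ and variance $1-e^{-2t}$. Its law does not depend on the control. For $k_1(x)=|x_2-x_3|$ we get $R(v_N)=0$ and, by the central limit theorem,
\[
N^{1/4}R_N(v_N)\to\int_0^T\sqrt{2(1-e^{-2t})/\pi}\,dt>0 .
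\]

Smooth costs do not help. Let $k_1(x)=x_5\sin(x_2-x_3)$, so that again $R(v_N)=0$. The drift of $V_{N,5}$ is exactly $-2V_{N,5}+U/2$. Use $U=0$ before time $T/2$ and $U=-\sgn X(T/2)$ afterwards. Conditioning on the path of $X$, the cost is
\[
-\int_{T/2}^T\frac{1-e^{T-2t}}4\;\E\big[\sgn X(T/2)\,\sin X(t)\big]\,dt .
\]
Since $X$ is a martingale and $\E|X(t)|^3=O(N^{-3/4})$, the expectation equals $\E|X(T/2)|+O(N^{-3/4})$. Hence $\limsup N^{1/4}R_N(v_N)<0$.
\end{example}

\begin{example}[The order $N^{-1/2}$]\label{ex:B}
Let $d=2$, let $1\to2$ and $2\to1$ have rate $1$, and let all particles start in state $1$. There is no control, and $k_2=0$. The system is non-degenerate and $\rho_N=0$. The number of particles in state $2$ is binomial with parameters $N$ and $\mu_2(t)=(1-e^{-2t})/2$. The limit $V_2(t)$ is centered Gaussian with variance $\mu_2(1-\mu_2)$. Take $k_1(x)=1+x_2^3+x_2^4\ge0$. The third and fourth moments of the binomial law give
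\[
R_N(0)-R(0)=N^{-1/2}\int_0^T\mu_2(1-\mu_2)(1-2\mu_2)\,dt+O(N^{-1}),
\]
and the integral is positive.
\end{example}

\begin{example}[The order $N^{-1}$]\label{ex:C}
Let $d=2$, $\Lambda=[-1,1]$, $\mu\equiv(\frac12,\frac12)$ and $v_N=0$, with $N\ge4$ even. Let $1\to2$ have rate $1+hu+h^2u^2$ and $2\to1$ have rate $1-hu-h^2u^2$. Take $k(x,u)=-x_2+u^2/2$. The system is non-degenerate, and Conditions \ref{con:rates}--\ref{con:conv} hold. The drift of $V_{N,2}$ is exactly $-2V_{N,2}+U+hU^2$. With $c(t)\doteq(1-e^{-2(T-t)})/2$,
\[
J_N(U,0)=\E\int_0^T\big[\tfrac12U^2-c\,(U+hU^2)\big]dt .
\]
The diffusion cost is the same expression with $h=0$, and $g_N(t,x)=c(t)$. The optimal control for the particles is $c/(1-2hc)\in\Lambda$. Therefore
\[
J_N(g_N,0)-R_N(0)=\frac2N\int_0^T\frac{c(t)^4}{1-2hc(t)}\,dt,
\]
which is of exact order $N^{-1}$.
\end{example}

\appendix
\section{Auxiliary Results}

We use the following form of Burkholder's inequality \cite{Burk,LLP}. If $M$ is a martingale that starts at zero and has jumps bounded by $c$, then for each $m\ge2$ there is a $\kappa$, depending only on $m$ and the dimension, such that
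\begin{equation}\label{eq:burk}
\big\|\sup_{\tau\le s}|M(\tau)|\big\|_{L^m}\le\kappa\Big(\big\|(\Tr\langle M\rangle(s))^{1/2}\big\|_{L^m}+c\Big).
\end{equation}

The next result is the Poisson representation of point processes; see \cite[Chapter XIV]{Jacod} and \cite[Lemma 4]{BM}. A progressively measurable intensity can always be replaced by a predictable version.

\begin{theorem}\label{thm:embed}
Let $A_j$, $j\in\bJ$, be counting processes on $[t,T]$ with no common jumps and with bounded predictable intensities $\lambda_j$. On an extension of the filtered space there are independent Poisson random measures on $[t,T]\times\RR_+$, with Lebesgue measure as compensator, such that $A_j(s)$ is the number of points of the $j$-th measure in $\{(\tau,z):\tau\le s,\ z\le\lambda_j(\tau)\}$.
\end{theorem}

\begin{lemma}\label{lem:rio}
There is a universal constant $\kappa$ such that $\clw(\Pi-\theta,G)\le\kappa$ whenever $\Pi$ is Poisson with mean $\theta\ge0$ and $G$ is centered Gaussian with variance $\theta$.
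\end{lemma}
\begin{proof}
This is clear for $\theta\le1$. Rio \cite{Rio} (see also \cite{Bobkov}) proved that if $X_i$ are independent centered real random variables with $\sum\E X_i^2=1$, then the distance $\clw$ from $\sum X_i$ to a standard Gaussian variable is at most $\kappa(\sum\E X_i^4)^{1/2}$. For $\theta>1$, write $\Pi$ as a sum of $\lceil\theta\rceil$ independent Poisson variables with means at most $1$. After centering and dividing by $\sqrt\theta$, their fourth moments sum to at most $8/\theta$. Apply Rio's bound and rescale.
\end{proof}

The last result is a special case of \cite[Corollary 3.7]{BS}.

\begin{theorem}\label{thm:mimic}
Let $X(t)=X(0)+\int_0^tb(s)ds+\int_0^t\sigma(s)dW(s)$, where $b$ is adapted and measurable, $\E\int_0^T|b|ds<\infty$, and $\sigma$ is bounded and deterministic. Let $\hat b$ be Borel, with $\hat b(t,X(t))=\E[b(t)\,|\,X(t)]$ for almost every $t$. Then the equation $d\hat X=\hat b(t,\hat X)dt+\sigma\,dW$ has a weak solution such that $\hat X(t)$ and $X(t)$ have the same law for every $t$.
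\end{theorem}

\end{document}
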